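\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\im}{Im}
\def\cE{\mathcal E}
\def\cO{\mathcal O}
\def\cW{\mathcal W}
\def\fg{\mathfrak g}
\def\fI{\mathfrak i}
\def\fn{\mathfrak n}
\def\fp{\mathfrak p}
\def\bA{\mathbb A}
\def\bC{\mathbb C}
\def\bF{\mathbb F}
\def\bN{\mathbb N}
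\def\bP{\mathbb P}
\def\bQ{\mathbb Q}
\def\bZ{\mathbb Z}

\begin{document}
\title[Higgs bundles with a ramified pole]{The E-polynomial of the moduli space of Higgs bundles with a ramified pole (for slope $m/n$ with $m$ coprime to $n$)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count meromorphic Higgs bundles and connections of rank $n$ on a curve of any genus, provided that one pole is totally ramified of slope $m/n$ with $(m,n)=1$. The polar parts at the other poles are arbitrary. For a single pole the resulting E-polynomial is a sum over lattice paths in which no cancellation occurs.
\end{abstract}
\maketitle

\section{Introduction}

Garc\'ia-Prada and Heinloth \cite{GH} showed that the class of the moduli space of stable Higgs bundles on a curve can be written in terms of symmetric powers of the curve. From their recursion they extracted a closed formula for one specialization, the $y$-genus. Formulas for the whole Poincar\'e polynomial were found later by Schiffmann \cite{Sch} and Mellit \cite{Me1}. These have been extended to simple poles \cite{Me2} and to unramified irregular poles \cite{FSS}. In each case the answer is a limit of a plethystic logarithm, in which most terms cancel.

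Less is known for ramified poles, where the eigenvalues of the Higgs field are Puiseux series. There are conjectures of Chuang, Diaconescu, Donagi, Nawata and Pantev \cite{CDDNP}, and on $\bP^1$ the homogeneous examples are governed by affine Springer fibres \cite{BBMY}. We know of no proved formula in positive genus.

In this article we treat the generic totally ramified pole in every rank and genus. Let $n\geq 2$ and $m\geq 1$ be coprime and let $t$ be a local parameter at a point $p$ of the curve. Denote by $\varpi$ the matrix of multiplication by $t^{1/n}$ in the basis $1,t^{1/n},\dots,t^{(n-1)/n}$ and put
\begin{equation}\label{gamma}
\gamma=c_m\varpi^{-m}+\dots+c_1\varpi^{-1}+c_0,\qquad c_m\neq 0.
\end{equation}

\begin{theorem*}
Let $C$ be a smooth projective complex curve of genus $g$. Let $M$ be the moduli space of Higgs bundles (with $c_0=0$) or of connections (with $c_0=-d/n$) of rank $n$ and degree $d$, whose only pole is at $p$ and has polar part conjugate to $\gamma\,dt/t$. Then
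$$E(M,u,v)=(uv)^N\sum (uv)^{a_1+\dots+a_n}\,p_{i_1}\cdots p_{i_n},$$
where $\sum_i p_iT^i=(1-uT)^g(1-vT)^g$ and $N=n^2(g-1)+1+\frac12(n-1)(m+n+1)$. The sum runs over all integers $0\leq i_1,\dots,i_n\leq 2g$ and $a_1,\dots,a_n$ with
$$a_1=0,\qquad 0\leq a_{j+1}<a_j+i_j+\Big\lfloor \frac{jm}{n}\Big\rfloor-\Big\lfloor \frac{(j-1)m}{n}\Big\rfloor\quad (1\leq j<n).$$
\end{theorem*}

A monomial $u^av^b$ occurs in every summand with sign $(-1)^{a+b}$, so nothing cancels. For $g=0$ and $m>n$ the sum is the rational $q$-Catalan number of the pair $(m-n,n)$, with $q=uv$. We deduce the result from Theorem \ref{count}, which allows any number of further poles with arbitrary polar parts. These may be ramified or nilpotent, and no genericity is required of them.

The result has two limitations. We do not prove that the cohomology of $M$ is pure, so we obtain virtual Hodge numbers and not the Betti numbers themselves. Also, one pole of the form \eqref{gamma} is needed. Formal types with several Puiseux pairs are allowed only at the other poles.

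The article is organized as follows. Section \ref{sec:prelim} fixes notation. In Section \ref{sec:nilp} we use Serre duality, as in \cite{MS}, to replace Higgs fields by endomorphisms of bundles, and we show that the ramified pole removes all endomorphisms except the nilpotent ones, up to scalars. In Section \ref{sec:curve} we show that the contribution of each Jordan type is a product of a global and of local factors. This factorization is due to Mellit \cite{Me2}, and we prove the variant that we need. The main point is in Section \ref{sec:line}: in the presence of the ramified pole the regularizing limit exists for each Jordan type separately, so no logarithm is needed, and its value can be read off on $\bP^1$. There the rational shuffle theorem \cite{Me3} applies. Section \ref{sec:main} converts the answer into the sum over paths.

\section{Preliminaries: polar parts, moduli spaces and Dyck paths}\label{sec:prelim}

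\subsection{Zeta functions and E-polynomials}
Let $C$ be a smooth projective geometrically connected curve of genus $g$ over a field $k$. For $k=\bF_q$ we write
$$Z(C,T)=\frac{P(T)}{(1-T)(1-qT)},\qquad P(T)=\sum_{i=0}^{2g}p_iT^i,$$
so that $P(q^a)=q^{g(2a+1)}P(q^{-a-1})$. For a partition $\lambda=(\lambda_1\geq\dots\geq\lambda_\ell)$ we put
$$P_\lambda:=\prod_{j=1}^\ell P(1)P(q)\cdots P(q^{\lambda_j-1}).$$
The box $(i,c)$ of $\lambda$, with $c\leq\lambda_i$, has arm $a=\lambda_i-c$ and leg $l=\#\{j>i\mid \lambda_j\geq c\}$.

For $k=\bC$ we denote by $E(X,u,v)$ the E-polynomial of the compactly supported cohomology of $X$. We use the following theorem of Katz \cite[Appendix]{HRV}. If two integral combinations of separated schemes of finite type over a finitely generated ring $R\subset\bC$ have the same number of points for every homomorphism from $R$ to a finite field, then their complex fibres have the same E-polynomial.

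\subsection{Polar parts}
Let $O=k[[t]]$, $K=k((t))$ and $\fg=\mathfrak{gl}_n$. A \emph{polar part} is an element $A$ of $\fg(K)dt/\fg(O)dt$. It pairs with $\theta\in\fg(O)$ by $\Res\tr(A\theta)$. An \emph{orbit} will always be a $\GL_n(O)$-orbit of polar parts. Stabilizers are unit groups of algebras and hence connected, so over a finite field the rational points of a geometric orbit form a single orbit. We denote by $\fp_\lambda$ the block upper triangular polar parts with blocks $\lambda$, and by $\fn_\lambda\subset \fg$ the strictly block upper triangular matrices. Thus $\fp_\lambda$ is the annihilator of $\fn_\lambda(O)$.

Extend the standard basis $f_0,\dots,f_{n-1}$ of $O^n$ by $f_{i+n}=tf_i$, so that $\varpi f_i=f_{i+1}$. The \emph{valuation} of a non-zero vector $\sum x_if_i\in K^n$, with $x_i\in k$, is the least $i$ with $x_i\neq0$. Let $\fI_j\subset\fg(K)$ be the space of maps $f_i\mapsto x_if_{i+j}$ with $x\in k^{\bZ/n}$ and let $\fI_{\geq j}=\prod_{i\geq j}\fI_i$. Every non-zero element of $\fg(K)$ has an \emph{order} $j$ and a \emph{leading term} in $\fI_j$. We have
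$$t\fg(O)\subset\fI_{\geq1}\subset\fI_{\geq0}\subset\fg(O),$$
where the first and the last inclusion have codimension $\binom n2$. The Iwahori group is $I=\fI_{\geq0}^\times$. The constant term of the trace pairs $\fI_j$ perfectly with $\fI_{-j}$. The map $[\varpi^{-m},\cdot\,]\colon\fI_j\to\fI_{j-m}$ sends $(x_i)$ to $(x_i-x_{i-m})$. Since $(m,n)=1$,
\begin{equation}\label{ad}
\text{its kernel is } k\varpi^j \text{ and its image is the hyperplane } \textstyle\sum x_i=0.
\end{equation}
Let $\cO_0$ be the orbit of $\gamma\,dt/t$ and write $(q)_n:=\prod_{i=1}^n(q^i-1)$.

\begin{lemma}\label{orbit}
For $k=\bF_q$ we have $(q-1)|\cO_0|=(q)_n\,q^{(n-1)m+\binom n2}$.
\end{lemma}
\begin{proof}
The stabilizer is the unit group of $S=\{Y\in\fg(O)\mid[\gamma,Y]\in t\fg(O)\}$. If $[\gamma,Y]\in\fI_{\geq1}$ and $Y$ has order $j\leq m$, then the leading term of $Y$ is a multiple of $\varpi^j$ by \eqref{ad}. Subtracting it and repeating, we find $S\subset k[[\varpi]]+\fI_{\geq m+1}$. This algebra has codimension $(n-1)(m+1)$ in $\fI_{\geq 0}$.

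For every $j\geq1$ the space $t\fg(O)$ contains a coordinate line of $\fI_j$. So \eqref{ad} shows that $[\gamma,\cdot\,]\colon\fI_{\geq m+1}\to\fI_{\geq1}/t\fg(O)$ is surjective. Hence $S$ is a local algebra with residue field $k$ and of codimension $(n-1)(m+n+1)$ in $\fg(O)$. Therefore $|\cO_0|=q^{(n-1)(m+n+1)}\prod_{i=2}^n(1-q^{-i})$, which is the claim.
\end{proof}

\subsection{Moduli spaces}
Fix distinct points $x_0=p,x_1,\dots,x_s\in C(k)$ with local parameters, orbits $\cO_1,\dots,\cO_s$, a degree $d$ and $\epsilon\in\{0,1\}$. We assume the residue condition
\begin{equation}\label{residue}
\epsilon d+\sum_{j=0}^s\Res\tr(\cO_j)=0\quad\text{in } k.
\end{equation}
We consider pairs $(\cE,\nabla)$, where $\cE$ is a vector bundle of rank $n$ and degree $d$ and $\nabla$ is a meromorphic $\epsilon$-connection, i.e., $\nabla(fe)=f\nabla e+\epsilon\, e\otimes df$. We require that $\nabla$ is regular away from the $x_j$ and has polar part in $\cO_j$ at $x_j$. These are Higgs bundles for $\epsilon=0$ and connections for $\epsilon=1$.

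\begin{lemma}\label{bounded}
Such a pair has no proper non-zero invariant subbundle, and its automorphisms are scalars. The bundles $\cE$ that occur form a bounded family.
\end{lemma}
\begin{proof}
In a suitable trivialization at $p$ the operator $\nabla_{t\partial_t}$ lies in $\epsilon t\partial_t+\gamma+t\fg(O)$, so it lowers every valuation by exactly $m$. A non-zero invariant subspace of $K^n$ therefore contains vectors of all valuations modulo $n$ and is equal to $K^n$. Applying this over $\bar k$ to an eigenspace of an automorphism gives the second claim. For each step $\cE'$ of the Harder--Narasimhan filtration, $\nabla$ induces a non-zero linear map $\cE'\to\cE/\cE'\otimes\Omega_C(D)$, where $D$ bounds the poles. So consecutive slopes differ by at most $\deg\Omega_C(D)$.
\end{proof}

Thus no stability condition is needed, and the moduli stack is a $\mathbb G_m$-gerbe over an algebraic space $M$ of finite type. For finite $k$ the set $M(k)$ is the set of isomorphism classes of pairs.

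\subsection{Dyck paths and symmetric functions}\label{sec:dyck}
Put $\delta=\frac12(m-1)(n-1)$ and $S_j=\lfloor (j-1)m/n\rfloor$. A \emph{Dyck path} $\pi$ is a sequence of integers $0=\pi_1\leq\dots\leq \pi_n$ with $\pi_j\leq S_j$. These are the positions of the vertical steps of a lattice path from $(0,0)$ to $(m,n)$ above the diagonal. Its area is $\sum(S_j-\pi_j)$. A \emph{run} is a maximal block of equal entries, and $e_\pi$ is the product of the elementary symmetric functions $e_r(X)$ over the lengths $r$ of the runs. We set
$$F_{m,n}:=\sum_\pi q^{\area(\pi)}e_\pi.$$

A \emph{labelled set} is a set of $n$ pairs $(b_i,w_i)\in\bZ\times\bZ_{>0}$ with the $b_i$ distinct modulo $n$. An \emph{inversion} is a triple $(i,j,r)$ with $r\geq0$ whose \emph{height} $b_j-b_i-rn$ is positive, and for which $w_j\leq w_i$ if $r=0$. The set is \emph{stable} if it has no inversion of height $m$, and $\inv$ denotes the number of inversions of height less than $m$.

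For a stable set with $\min b_i=0$ the set $\Delta=\bigcup(b_i+n\bN_0)$ is closed under adding $m$. Such sets $\Delta$ correspond to Dyck paths. The area is $|\bN_0\smallsetminus\Delta|$ and the runs are the maximal progressions $b,b+m,\dots$ among the $b_i$, along which the labels increase strictly. So stable sets are rational parking functions with repeated labels allowed, and $\delta-\inv$ is their statistic dinv \cite{GMV}. The rational shuffle theorem, conjectured in \cite{GN} and proved in \cite{Me3}, implies that Hikita's polynomial $\sum q^{\delta-\inv}\tilde q^{\,\area}\prod X_{w_i}$ is symmetric in $q$ and $\tilde q$. We only use the consequence
\begin{equation}\label{shuffle}
\sum_{\text{stable},\ \min b_i=0}q^{\delta-\inv}\prod_i X_{w_i}=F_{m,n}.
\end{equation}

Finally let $R_r$ be the symmetric function of degree $r$ in which the coefficient of $X^\mu$ is the number of flags of type $\mu$ in $\bF_q^r$, and put $R_\lambda=\prod R_{\lambda_j}$. The series $\mathsf R(x)=\sum_r(-x)^rR_r/(q)_r$ equals $\prod_i\mathsf e(xX_i)$, where $\mathsf e(x)=\sum_r(-x)^r/(q)_r$ satisfies $\mathsf e(qx)=(1-x)\mathsf e(x)$. Hence
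\begin{equation}\label{Re}
\mathsf R(qx)/\mathsf R(x)=\sum_r(-x)^re_r.
\end{equation}
In particular the $R_\lambda$ form a basis of the symmetric functions if $q$ is not a root of unity. We define $\Gamma_\lambda\in\bQ(q)$ by
$$F_{m,n}=\sum_{|\lambda|=n}\Gamma_\lambda R_\lambda.$$

\section{Reduction to nilpotent endomorphisms}\label{sec:nilp}

In Sections \ref{sec:nilp}--\ref{sec:line} we take $k=\bF_q$, of any characteristic. Fix a non-trivial additive character $\psi$ of $k$ and define conjugation invariant functions on $\fg(O)$ by
$$h_j(\theta):=\frac1{|\cO_j|}\sum_{A\in\cO_j}\psi(\Res\tr A\theta).$$
For $\theta\in\fI_{\geq m}$ put $\kappa(\theta):=(1-q)^{-\nu}$, where $\nu$ is the number of non-zero coordinates of the component of $\theta$ in $\fI_m$. For all other $\theta$ put $\kappa(\theta):=0$. The proof of the next lemma is an averaging argument familiar from the theory of supercuspidal characters.

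\begin{lemma}\label{local}
Let $\theta\in\fg(O)$ have characteristic polynomial with coefficients in $k$. Then $h_0(\theta)=0$ unless $\theta-c$ is nilpotent for some $c\in k$. If $\theta$ is nilpotent, then $h_0(\theta)$ is the average of $\kappa$ over the $\GL_n(O)$-conjugates of $\theta$.
\end{lemma}
\begin{proof}
Write $\langle\gamma,\theta\rangle=\Res\tr(\gamma\theta\,dt/t)$ and let $f(\theta)$ be the average of $\psi\langle\gamma,\cdot\rangle$ over the $I$-conjugates of $\theta$. It suffices to show that $f(\theta)=0$ unless $\theta\in k+\fI_{\geq m}$, and that $f=\kappa$ on nilpotent elements. Indeed, an element of $\fI_{\geq 1}$ with constant characteristic polynomial is nilpotent.

Suppose that $\theta-c$ has order $j<m$ and leading term $\vartheta$. Conjugation by $1+Y$ with $Y\in\fI_{\geq m-j}$ changes $\theta$ by $[Y,\vartheta]$ modulo $\fI_{\geq m+1}$. So it changes $\langle\gamma,\theta\rangle$ by the constant term of $c_m\tr(Y[\vartheta,\varpi^{-m}])$. By \eqref{ad} the average over $Y$ vanishes unless $\vartheta\in k\varpi^j$. Thus $f(\theta)\neq0$ forces some $I$-conjugate of $\theta-c$ to have leading term in $k^\times\varpi^j$. Then $\theta-c$ shifts every valuation by exactly $j$. As it satisfies a polynomial equation over $k$, we get $j=0$, and $\vartheta$ is a scalar. Applying this first with $c=0$ and then with $c=\vartheta$ gives $\theta\in k+\fI_{\geq m}$.

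Now let $\theta\in\fI_{\geq m}$ be nilpotent, with component $(y_i)\in\fI_m$. Then $\langle\gamma,\theta\rangle=c_m\sum y_i$, and some $y_i$ vanishes because $\theta$ is not injective. The group $I$ acts on $\fI_m$ through its torus by $y_i\mapsto \tau_{i+m}\tau_i^{-1}y_i$. Since $i\mapsto i+m$ is an $n$-cycle, the $\nu$ non-zero coordinates are rescaled independently. Hence $f(\theta)=(-1/(q-1))^\nu$.
\end{proof}

A nilpotent endomorphism $\theta$ has \emph{type} $\lambda$ if $\ker\theta^j/\ker\theta^{j-1}$ has rank $\lambda_j$ for all $j$. For bounded, locally constant, invariant functions $h_0,\dots,h_s$ on $\fg(O)$ and $0<z<1$ put
$$\Omega_\lambda(C,z;h):=\sum_{\cE\,:\,H^0(\cE)=0}\frac{z^{-\deg\cE}}{|\Aut\cE|}\sum_{\substack{\theta\in\End\cE\\ \text{of type }\lambda}}\ \prod_{j=0}^s h_j(\theta_{x_j}),$$
where $\theta_x$ is the restriction to the formal disc at $x$. We write $\Omega_\lambda(C,z)$ if all $h_j$ are $1$. These sums converge absolutely by Proposition \ref{factor} below.

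\begin{proposition}\label{abel}
For the functions $h_j$ attached to the orbits $\cO_j$ we have
$$|M(k)|=(q-1)\,q^{n^2(g-1)+1}\prod_{j=0}^s|\cO_j|\cdot\lim_{z\to1}\,(1-z)\sum_{|\lambda|=n}\Omega_\lambda(C,z;h).$$
\end{proposition}
\begin{proof}
Fix $\cE$ and trivializations at the $x_j$. By Serre duality an $\epsilon$-connection with polar parts $A_j$ exists if and only if the linear form
$$\theta\mapsto\epsilon\at(\theta)+\sum_j\Res\tr(A_j\theta_{x_j})$$
vanishes on $\End\cE$. Here $\at$ is the pairing with the Atiyah class, which vanishes on nilpotent endomorphisms and takes the value $d$ on the identity \cite{At}. If the form vanishes, the solutions are a torsor under $H^0(\mathcal End(\cE)\otimes\Omega_C)$, which has $q^{n^2(g-1)}|\End\cE|$ elements. So the number of admissible $\nabla$ on $\cE$ is
$$q^{n^2(g-1)}\prod_j|\cO_j|\sum_{\theta\in\End\cE}\psi(\epsilon\at(\theta))\prod_jh_j(\theta_{x_j}).$$
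By \eqref{residue} the summand does not change if a scalar is added to $\theta$. Lemmas \ref{bounded} and \ref{local} now give $|M(k)|=(q-1)q^{n^2(g-1)+1}\prod_j|\cO_j|\cdot \sigma_d$, where
$$\sigma_d:=\sum_{\deg\cE=d}\frac1{|\Aut\cE|}\sum_{\theta\text{ nilpotent}}\ \prod_jh_j(\theta_{x_j}).$$
Only finitely many $\cE$ contribute to this sum.

A complete flag in the fibre of $\cE$ at $p$ is the same as a chain of bundles $\dots\supset\cE_0=\cE\supset\cE_1\supset\cdots$ with $\cE_{i+n}=\cE_i(-p)$ and quotients of length one. There are $(q)_n/(q-1)^n$ such flags, so Lemma \ref{local} gives
\begin{equation}\label{chains}
\sigma_d=\frac{(q-1)^n}{(q)_n}\sum_{\deg \cE_0=d}\frac{w(\cE_\bullet)}{|\Aut\cE_\bullet|},\qquad
w(\cE_\bullet):=\sum_{\theta\,:\,\theta\cE_i\subset\cE_{i+m}}\kappa(\theta_p)\prod_{j\geq1}h_j(\theta_{x_j}).
\end{equation}
All $\theta$ in the last sum are nilpotent. By the proof of Lemma \ref{local}, $w(\cE_\bullet)$ is an average of sums of characters of a vector space. Hence $w\geq0$, and only finitely many chains of degree $d$ have $w\neq0$.

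Shifting the index of a chain changes its degree by one and preserves $w$ and the automorphism group. So $\sigma_{d'}=\sigma_d$ for all $d'$, and for $d'\ll0$ all chains with $w\neq0$ satisfy $H^0(\cE_0)=0$. The coefficient of $z^{-d'}$ in $\sum_\lambda\Omega_\lambda(C,z;h)$ is therefore $\sigma_d$ for $d'\ll0$. It vanishes for $d'>n(g-1)$, and the claim follows.
\end{proof}

\section{Dependence on the curve}\label{sec:curve}

For $\theta\in\fg(O)$ nilpotent of type $\lambda$, let $\tau(\theta)$ be the sum over $j$ of the lengths of the torsion in the cokernels of
$$\theta^{j-1}\colon\ker\theta^j/\ker\theta^{j-1}\to\ker\theta.$$
Almost every element of $\fn_\lambda(O)$ has type $\lambda$. Using the Haar measure of mass one we define
$$\langle h\rangle_{\lambda,z}:=\int_{\fn_\lambda(O)}h(\theta)z^{\tau(\theta)}d\theta\Big/\int_{\fn_\lambda(O)}z^{\tau(\theta)}d\theta.$$
For $z\to1$ this tends to the average $\langle h\rangle_{\lambda,1}$ of $h$ over $\fn_\lambda(O)$.

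\begin{lemma}\label{hook}
We have $\int_{\fn_\lambda(O)}z^{\tau(\theta)}d\theta=\prod\frac{1-q^{-a-1}}{1-z^lq^{-a-1}}$, where the product runs over the boxes of $\lambda$ with $l>0$.
\end{lemma}
\begin{proof}
Let $\theta_i\colon O^{\lambda_{i+1}}\to O^{\lambda_i}$ be the blocks next to the diagonal. Given $\theta_{i+1},\dots,\theta_{\ell-1}$, choose a basis of $O^{\lambda_{i+1}}$ whose first $\lambda_j$ vectors span the saturation of the image of $\theta_{i+1}\cdots\theta_{j-1}$, for all $j>i$. Consider the $c$-th column of $\theta_i$ modulo the saturation of the span of the preceding columns. It is uniformly distributed in a free module of rank $\lambda_i-c+1$. Let $b_{i,c}$ be its order of divisibility by $t$.

The $b_{i,c}$ are independent, and $b_{i,c}\geq b$ has probability $q^{-b(a+1)}$, where $a$ is the arm of $(i,c)$. The torsion in the cokernel of $\theta_1\cdots\theta_{j-1}$ has length $\sum_{i<j}\sum_{c\leq\lambda_j}b_{i,c}$. So $\tau=\sum l(i,c)\,b_{i,c}$, which gives the formula.
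\end{proof}

\begin{proposition}\label{factor}
The sums $\Omega_\lambda(C,z;h)$ converge absolutely for $0<z<1$, and:
\begin{enumerate}
\item $\Omega_\lambda(C,z;h)=\Omega_\lambda(C,z)\prod_j\langle h_j\rangle_{\lambda,z}$.
\item $\lim_{z\to1}\Omega_\lambda(C,z)/\Omega_\lambda(\bP^1,z)=P_\lambda$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $F$ be the function field of $C$ and $\bA$ its ring of ad\`eles. Fix $\theta\in\fg(k)$ of type $\lambda$. Its centralizer is a unimodular group $H=U\rtimes\prod_j\GL_{r_j}$ of dimension $\sum\lambda_j^2$, where $r_j=\lambda_j-\lambda_{j+1}$ and $U$ is split unipotent. We normalize measures by $\vol H(O_x)=1$ at every closed point $x$. The groupoid of bundles with an endomorphism of type $\lambda$ is the quotient by $H(F)$ of the set of families of $\theta$-stable lattices $\Lambda_x\subset F_x^n$, almost all of which are standard.

Put $W=\ker\theta$ and $W_j=W\cap\im\theta^{j-1}$, so that $\dim W_j=\lambda_j$. Denote by $\cW\supset\cW_j$ the corresponding subbundles of $\cE$. Since $\theta$ acts nilpotently on $H^0(\cE)$, and by the definition of $\tau$, we have
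\begin{equation}\label{kernel}
H^0(\cE)=0\iff H^0(\cW)=0,\qquad \deg\cE=\sum_j\deg\cW_j-\sum_x\deg(x)\,\tau(\theta_x).
\end{equation}
The group $H(F_x)$ maps onto the stabilizer of the flag $W_\bullet$ in $\GL(W\otimes F_x)$, so it acts transitively on lattices in $W\otimes F_x$. In each $H(F_x)$-orbit of $\theta$-stable lattices we can therefore choose a representative $\Lambda$ which meets $W\otimes F_x$ in the standard lattice. Write $H_\Lambda$ for its stabilizer. Summing over $H(\bA)$-orbits and using \eqref{kernel} we find
$$\Omega_\lambda(C,z;h)=J(z)\prod_x\sum_{\Lambda}\frac{z^{\deg(x)\tau(\theta|\Lambda)}\,h_x(\theta|\Lambda)}{\vol H_\Lambda}.$$
Here $h_x=h_j$ for $x=x_j$ and $h_x=1$ otherwise, and
$$J(z)=\int_{H(F)\backslash H(\bA)}\mathbf 1_{H^0(\cW)=0}\ z^{-\sum_j\deg\cW_j},$$
where $\cW_\bullet$ is the filtered bundle defined by the point of $H(\bA)$.

The sum over $\Lambda$ is an orbital integral at $\theta$. As $\theta$ is a Richardson element, the Iwasawa decomposition identifies it with a constant multiple of the integral over $\fn_\lambda(O_x)$ \cite{Ho}. The lattices with $\tau=0$ are those with a Jordan basis, i.e., they form the orbit of the standard lattice. This fixes the constant. Lemma \ref{hook} now gives (1) and
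\begin{equation}\label{euler}
\Omega_\lambda(C,z)=J(z)\prod_{l>0}Z(C,z^lq^{-a-1}).
\end{equation}

It remains to estimate $J(z)$. Let $\lambda$ have $r$ distinct parts, with multiplicities $n_1,\dots,n_r$, and let $D=(D_1,\dots,D_r)\in\bZ^r$ be the degrees of the distinct non-zero $\cW_j$. By unimodularity all fibres of $D$ on $H(F)\backslash H(\bA)$ have the same volume. By the Siegel formula \cite{HN} it is
$$V_C=q^{(g-1)\dim U}\prod_{r_j>0}\Big(q^{(r_j^2-1)(g-1)}\frac{P(1)}{q-1}\prod_{i=2}^{r_j}Z(C,q^{-i})\Big).$$
Let $\rho(D)$ be the proportion of a fibre on which $H^0(\cW)=0$. By Riemann--Roch $\rho(D)=0$ if some $D_i>ng$. We claim that $1-\rho(D)\leq \mathrm{const}\cdot\sum_iq^{D_i}$.

A non-zero section of $\cW$ is a lift of a non-zero section of some $\cW_j/\cW_{j+1}$. The average number of the latter is at most $\mathrm{const}\cdot q^{\deg(\cW_j/\cW_{j+1})}$. In rank one this follows by counting effective divisors, and in higher rank it is Siegel's mean value formula. Each such section induces a surjection $\operatorname{Ext}^1(\cW_j/\cW_{j+1},\cW_{j+1})\to H^1(\cW_{j+1})$. The extension class is uniformly distributed, so the average number of lifts is $q^{\chi(\cW_{j+1})}$. This proves the claim.

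It follows that $J(z)=V_C\sum_D\rho(D)z^{-\sum n_iD_i}$ converges and that $J(z)\prod_i(1-z^{n_i})$ tends to $V_C$. Row $j$ of $\lambda$ contains $r_j$ boxes with $l=0$, and their arms are $0,\dots,r_j-1$. Since $P(1)=q^gP(q^{-1})$ we obtain
$$V_C/V_{\bP^1}=q^{g\sum\lambda_j^2}\prod_{l=0}P(q^{-a-1}).$$
Together with \eqref{euler} and $\sum(2a+1)=\sum\lambda_j^2$, this shows that the limit in (2) is the product of $q^{g(2a+1)}P(q^{-a-1})=P(q^a)$ over all boxes.
\end{proof}

\section{The projective line and the counting formula}\label{sec:line}

The function $\Omega_\lambda(C,z)$ grows like $(1-z)^{-\ell}$. So it is not clear in advance that the limit in Proposition \ref{abel} can be taken for each $\lambda$ separately. To separate the terms we add a flag at a second point of $\bP^1$. For a partition $\mu$ of $n$ let $h^\mu(\theta)$ be the number of flags of type $\mu$ in $k^n$ preserved by $\theta\bmod t$.

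\begin{lemma}\label{flags}
With $m_\mu$ the monomial symmetric functions, $\sum_\mu\langle h^\mu\rangle_{\lambda,1}\,m_\mu=R_\lambda$.
\end{lemma}
\begin{proof}
By Burnside's lemma $\langle h^\mu\rangle_{\lambda,1}$ is the number of orbits of $1+\fn_\lambda(k)$ on flags of type $\mu$. Two filtrations of a vector space can be split simultaneously, so these orbits are classified by the flags induced on the graded pieces $k^{\lambda_1},\dots,k^{\lambda_\ell}$.
\end{proof}

\begin{proposition}\label{germs}
For every partition $\lambda$ of $n$ the function
$$c_\lambda(z):=(1-z)\,\Omega_\lambda(\bP^1,z)\,\langle h_0\rangle_{\lambda,z}$$
tends to $q^{-\delta}\,\Gamma_\lambda/(q)_n$ for $z\to1$.
\end{proposition}
\begin{proof}
Take $C=\bP^1$ with coordinate $t$, and place $h_0$ at $t=0$ and $h^\mu$ at $t=\infty$. By Proposition \ref{factor},
\begin{equation}\label{G}
(1-z)\sum_{\lambda,\mu}\Omega_\lambda(\bP^1,z;h_0,h^\mu)\,m_\mu=\sum_\lambda c_\lambda(z)\sum_\mu\langle h^\mu\rangle_{\lambda,z}\,m_\mu .
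\end{equation}
We compute the left hand side as in \eqref{chains}, as a sum over chains $\cE_\bullet$ at $0$ together with a flag of type $\mu$ at $\infty$.

By the Birkhoff decomposition such an object is a direct sum of objects of rank one, and the isomorphism classes correspond to labelled sets with $\prod X_{w_i}=X^\mu$. Explicitly, $\cE$ has a basis $v_1,\dots,v_n$ over $k[t^{-1}]$ such that $\cE_j$ is spanned near $0$ by the $t^rv_i$ with $b_i+rn\geq j$. The $w$-th step of the flag at $\infty$ is spanned by the $v_i$ with $w_i\leq w$. The degree is $\sum\lfloor b_i/n\rfloor$, and $H^0(\cE_0)=0$ if and only if all $b_i$ are negative.

The endomorphism algebra of this object is spanned by the $n$ diagonal idempotents and by one map $v_i\mapsto t^{-r}v_j$ for each inversion $(i,j,r)$. The order of this map at $0$ is the height of the inversion. Hence there are $(q-1)^nq^{\#\text{inversions}}$ automorphisms. In the sum of $\kappa$ over all endomorphisms, an inversion of height greater than $m$ contributes a factor $q$. An inversion of height $m$ contributes a factor $1+(q-1)(1-q)^{-1}=0$. So the sum of $\kappa$ divided by the number of automorphisms is $(q-1)^{-n}q^{-\inv}$ for stable sets and $0$ otherwise.

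Adding $1$ to all $b_i$ raises the degree by one, and up to this shift there are only finitely many stable sets with given labels. By \eqref{shuffle} the left hand side of \eqref{G} therefore tends to $q^{-\delta}F_{m,n}/(q)_n$.

By Lemma \ref{flags} the inner sums on the right hand side tend to the basis $R_\lambda$. So the matrix $(\langle h^\mu\rangle_{\lambda,z})$ has an invertible limit. Hence every $c_\lambda(z)$ converges, and its limit is the coefficient of $R_\lambda$ in $q^{-\delta}F_{m,n}/(q)_n$.
\end{proof}

\begin{theorem}\label{count}
Let $k=\bF_q$ and let $\cO_1,\dots,\cO_s$ be arbitrary orbits of polar parts satisfying \eqref{residue}. Then for Higgs bundles and for connections we have
$$|M(k)|=q^N\sum_{|\lambda|=n}\Gamma_\lambda\,P_\lambda\prod_{j=1}^s|\cO_j\cap\fp_\lambda|,$$
where $N=n^2(g-1)+1+\frac12(n-1)(m+n+1)$.
\end{theorem}
\begin{proof}
By Proposition \ref{factor},
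$$(1-z)\,\Omega_\lambda(C,z;h)=c_\lambda(z)\,\frac{\Omega_\lambda(C,z)}{\Omega_\lambda(\bP^1,z)}\prod_{j\geq1}\langle h_j\rangle_{\lambda,z}.$$
Each factor has a limit for $z\to1$, by Propositions \ref{factor} and \ref{germs}. Orthogonality of characters gives $|\cO_j|\langle h_j\rangle_{\lambda,1}=|\cO_j\cap\fp_\lambda|$. Insert this and Lemma \ref{orbit} into Proposition \ref{abel}. The factors $(q)_n$ cancel, and the exponent of $q$ is $n^2(g-1)+1+(n-1)m+\binom n2-\delta=N$.
\end{proof}

\begin{example}
For $n=2$ and $m=2r+1$ we have $\Gamma_{(2)}=q^r/(q-1)$ and $\Gamma_{(1,1)}=-1/(q-1)$. With no further poles this gives
$$|M(k)|=q^{4g-1+r}\,P(1)\,\frac{q^rP(q)-P(1)}{q-1}.$$
On $\bP^1$ we find one point for $m=3$, the Airy connection, and $q^2+q$ points for $m=5$, the Painlev\'e I surface. For $g=0$, $m=1$ and one further simple pole with regular nilpotent residue we find $q^{-1}\big((q^2-1)-(q-1)\big)/(q-1)=1$, the Kloosterman connection.
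\end{example}

\begin{remark}
Up to normalization, the coefficients $\Gamma_\lambda$ also occur as Shalika germs in the work of Kivinen and Tsai \cite{KT}. The term $\lambda=(n)$ is a product of zeta values of the kind found by Gross \cite{Gr} in counting cusp forms with two ramified places.
\end{remark}

\section{Computation of the E-polynomial}\label{sec:main}

From now on $p$ is the only pole. In the next lemma $q$ and the $p_i$ can be treated as variables. Let $\phi$ be the homomorphism on symmetric functions with $\phi(R_r)=P(1)\cdots P(q^{r-1})$. Then Theorem \ref{count} says
\begin{equation}\label{phi}
|M(\bF_q)|=q^N\phi(F_{m,n}).
\end{equation}
Call a pair of sequences $(a_1,\dots,a_r)$, $(i_1,\dots,i_r)$ with $0\leq i_j\leq2g$ a \emph{block} of length $r$ if $a_1=0$ and $0\leq a_{j+1}<a_j+i_j$ for all $j<r$. The \emph{weight} of a pair of sequences is $q^{\sum a_j}\prod p_{i_j}$.

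\begin{lemma}\label{blocks}
The series $Y(x)=\sum_r\phi(e_r)x^r$ satisfies
\begin{equation}\label{Y}
Y(x)=1+x\sum_{i=0}^{2g}p_i\,Y(x)Y(qx)\cdots Y(q^{i-1}x),
\end{equation}
and $\phi(e_r)$ is the total weight of the blocks of length $r$.
\end{lemma}
\begin{proof}
Comparing coefficients shows that $B=\phi(\mathsf R)$ satisfies $B(x)-B(qx)=x\sum p_iB(q^ix)$. Dividing by $B(x)$ and using \eqref{Re} gives \eqref{Y}. This equation determines $Y$ recursively, so it suffices to check it for the generating series of blocks.

Remove the first entry $(0,i)$ of a block and cut the remaining sequence before each strict running minimum of the $a_j$. The pieces start with strictly decreasing values $c\in\{0,\dots,i-1\}$. A piece starting with $c$ is a block in which $c$ has been added to all $a_j$. At the cuts the inequality $a_{j+1}<a_j+i_j$ holds automatically, so the pieces can be chosen independently. This is \eqref{Y}.
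\end{proof}

\begin{theorem}\label{main}
Let $k=\bC$ and let $p$ be the only pole. With $\sum p_iT^i=(1-uT)^g(1-vT)^g$ we have
$$E(M,u,v)=(uv)^N\sum(uv)^{a_1+\dots+a_n}\,p_{i_1}\cdots p_{i_n},$$
where the sum runs over $0\leq i_j\leq 2g$, $a_1=0$ and $0\leq a_{j+1}<a_j+i_j+S_{j+1}-S_j$. Over $\bF_q$ the same formula computes $|M(\bF_q)|$, with $uv$ replaced by $q$ and $p_i$ the coefficients of $P$.
\end{theorem}
\begin{proof}
We first show that the sum equals $\phi(F_{m,n})$. In terms of $b_j:=S_j-a_j$ the conditions read
$$b_1=0,\qquad b_j\leq S_j,\qquad b_{j+1}>b_j-i_j.$$
Since the $S_j$ are non-decreasing, $\pi_j:=\max(b_1,\dots,b_j)$ defines a Dyck path. On each of its runs the numbers $\pi_j-b_j$ and $i_j$ form a block. Conversely, a Dyck path together with a block on each run defines a sequence $b$ satisfying the conditions, because $b_{j+1}=\pi_{j+1}>\pi_j\geq b_j$ at the start of a new run. Moreover $\sum a_j=\area(\pi)+\sum(\pi_j-b_j)$. So by Lemma \ref{blocks} the total weight is $\sum_\pi q^{\area(\pi)}\phi(e_\pi)$, and \eqref{phi} gives the statement over $\bF_q$.

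For $k=\bC$ choose a finitely generated ring $R\subset\bC$ over which $C$, $p$, $t$ and $\gamma$ are defined. After localizing we may assume that $C$ is smooth, that $c_m$ is invertible and that the orbits $\cO_0$ in the fibres form a smooth scheme over $R$. The bound in Lemma \ref{bounded} is uniform, so $M$ extends to an algebraic space of finite type over $R$, which we stratify by schemes. In every finite fibre $p_i$ is the number of points of
$$[C^{(i)}]-[\bP^1\times C^{(i-1)}]+[\bA^1\times C^{(i-2)}].$$
By Macdonald's formula the E-polynomial of this class is the coefficient of $T^i$ in $(1-uT)^g(1-vT)^g$. Katz's theorem completes the proof.
\end{proof}

After clearing denominators, the same argument turns Theorem \ref{count} into an identity of E-polynomials for arbitrary further poles. We end with two specializations. The first is the counterpart of the formula for the $y$-genus in \cite{GH}.

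\begin{corollary}
Let $M$ be as in Theorem \ref{main}.
\begin{enumerate}
\item For $g\geq1$ the polynomial $E(M)/E(T^*\operatorname{Pic}^0C)$ specializes at $(u,v)=(1,y)$ to
$$(-1)^{n-1}y^{N-g+\delta}\prod_{i=1}^{n-1}(1-y^i)^{g-1}(1-y^{i+1})^g.$$
\item The virtual Hodge numbers of $M$ are non-negative, and their sum $E(M,-1,-1)$ is the coefficient of $w^{n-1}$ in
$$\tfrac1n\,(1+w)^{m-1}(2+w)^{2gn}.$$
\end{enumerate}
\end{corollary}
\begin{proof}
We have $E(T^*\operatorname{Pic}^0C)=(uv)^gP(1)$, and $P(1)$ vanishes at $u=1$. So in (1) only $\lambda=(n)$ contributes. By \eqref{Re} we have $e_n\equiv R_n/(q)_{n-1}$ modulo products. The only Dyck path with a single run has area $\delta$. Hence $\Gamma_{(n)}=q^\delta/(q)_{n-1}$, which gives (1).

Non-negativity is visible in Theorem \ref{main}. At $u=v=-1$ we have $q=1$, and \eqref{Y} becomes $Y=1+x(1+Y)^{2g}$. By the cycle lemma $\phi(F_{m,n})$ is the coefficient of $x^n$ in $Y^m/m$. Lagrange inversion with $Y=1+w$ gives (2).
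\end{proof}

\begin{remark}
Scaling the Higgs field changes $c_m$, so the usual proof of purity by a contracting $\mathbb G_m$-action does not apply to $M$ in positive genus. The signs in Theorem \ref{main} are those that purity would force. If it holds, the theorem gives all Hodge and Betti numbers of $M$.
\end{remark}

\end{document}
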